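\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Multicriteria Cuts in Hypergraphs via Independent Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of counting multiobjective min-cuts in a hypergraph
with $n$ vertices, rank $r$, and $t$ hyperedge-cost functions.
\begin{enumerate}
\item Beideman, Chandrasekaran, and Xu bounded their number by
$O(r2^{rt}n^{3t-1})$. We give a short, self-contained proof of the bound
$2^{rt+1}n^{3t-1}$. It needs no linear program, no induction, and no adaptive
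contraction algorithm.
\item In a separate section, we refine the argument and obtain the bound
$2^{rt}\cdot O(n\log n)^{2t}$, which has a smaller exponent for every $t\ge 2$.
\end{enumerate}
Both proofs sample hyperedges independently and control the expected number
of connected components by a linear differential inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A connected graph has few min-cuts, and it is natural to ask whether this
remains true when cuts are judged by several costs at once. Let $G=(V,E)$ be a
hypergraph on $n\ge2$ vertices whose hyperedges have size at most $r$, and let
$c_1,\dots,c_t:E\to\R_{\ge0}$ be cost functions, extended additively to subsets
of $E$. A \emph{cut} is a set $\delta(U)$ consisting of the hyperedges that meet
both $U$ and $V\setminus U$, where $\emptyset\ne U\subsetneq V$.

A cut $F$ is a \emph{multiobjective min-cut} if, for some budgets
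$\beta_1,\dots,\beta_{t-1}\ge0$, it minimizes $c_t$ among the cuts whose
$c_i$-cost is at most $\beta_i$ for all $i<t$. It is \emph{pareto-optimal} if no
cut is at least as cheap in every criterion and cheaper in one. A pareto-optimal
cut $F$ is a multiobjective min-cut, with budgets $\beta_i=c_i(F)$. We ask how
many multiobjective min-cuts there can be, over all budgets together.

One degenerate case must be set aside. Every cut with $c_t(F)=0$ is a
multiobjective min-cut, and the complete graph with $c_t\equiv0$ has $2^{n-1}-1$
of them. Some proviso on zero costs is therefore implicit in any polynomial
bound. We exclude these cuts and no others.

\paragraph{Previous work.}
For one criterion, Karger's contraction algorithm \cite{Kar93} shows that a
connected graph has $O(n^{2\alpha})$ cuts within a factor $\alpha$ of the
minimum. Kogan and Krauthgamer \cite{KK15} proved the bound
$O(2^{\alpha r}n^{2\alpha})$ for hypergraphs by analyzing each contraction with a
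linear program; see also \cite{CCZ26b}.

For several criteria, Armon and Zwick \cite{AZ06} reduced budgeted min-cut to
approximate min-cuts under a weighted sum of the costs. Aissi, Mahjoub,
McCormick, and Queyranne \cite{AMMQ15} bounded the number of pareto-optimal cuts
by $\tilde O(n^5)$ for $t=2$ and constant rank. Karger \cite{Kar16} introduced
random interleaving to count the cuts that are minimum, or approximately
minimum, for some weighted sum. Beideman, Chandrasekaran, and Xu \cite{BCX}
combined interleaving with a variant of an algorithm of Aissi, Mahjoub, and Ravi
\cite{AMR17}, and proved that there are $O(r2^{rt}n^{3t-1})$ multiobjective
min-cuts. Theirs is the only written proof of this bound that we know. They
report an independent proof by Zenklusen, which we have not seen. More recent
work treats deterministic enumeration in matroids \cite{CXZ26} and optimization
in hypergraphs of unbounded rank \cite{CCZ26a}.

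\subsection{Our Contributions}

Our main contribution is a simple proof of the theorem of \cite{BCX}, with an
explicit constant and without the factor $r$.

\begin{theorem}\label{thm:main}
The hypergraph $G$ has fewer than $2^{rt+1}n^{3t-1}$ multiobjective min-cuts $F$
with $c_t(F)>0$. The same bound holds for the pareto-optimal cuts whose cost
vector is non-zero.
\end{theorem}

If $c_t$ is positive on all hyperedges, then only the empty cut is excluded, so
there are at most $2^{rt+1}n^{3t-1}$ multiobjective min-cuts in total.

Beideman, Chandrasekaran, and Xu also constructed graphs with $\Omega(n^t)$
pareto-optimal cuts and asked whether either exponent can be improved. Our
second result improves the upper one. It is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:improved}
For an absolute constant $C$, both counts in Theorem~\ref{thm:main} are at most
$2^{rt}(Cn\log n)^{2t}$.
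\end{theorem}

\subsection{Technical Overview}

The proof in \cite{BCX} has four parts. An algorithm classifies the vertices by
violated budget before each contraction and picks a criterion accordingly. A
linear program in $2r-2$ variables, solved through its extreme points, bounds
the effect of one contraction. An induction with a case analysis of binomial
ratios gives the success probability. Finally, the contractions are reordered
so that the randomness no longer depends on the budgets. One could instead
assemble a proof from \cite{AZ06}, \cite{Kar16}, and \cite{KK15}, but a linear
program and an induction would remain inside the last of these.

We replace the first three parts by one short lemma. Fix a target cut $F$ and
let the hyperedges outside $F$ arrive at independent exponential times. Summing
the degrees of the current components shows that their expected number
approaches $rt$ at an exponential rate. The rank enters only through the
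additive term $rt$, which accounts for the hyperedges of $F$. The inequality
holds in every state, so overshooting a stopping size, which causes cases in the
step-by-step analysis, is not an issue. Since a sample is just a set, there is
also nothing to reorder.

Several ingredients are borrowed. The weighted sum is that of Armon and Zwick
\cite{AZ06}, and Claim~\ref{claim:few} is a static form of Karger's interleaving
count \cite{Kar16}. For graphs, Harris and Srinivasan \cite{HS18} studied
contraction outside a fixed cut, and Gupta, Lee, and Li \cite{GLL20} tracked the
expected number of vertices under exponential clocks. The closest precedent for
our lemma is an argument of Streit \cite{Str26}, who counts cuts in graphs by
running such clocks conditioned on the survival of the cut. What we add is the
treatment of rank $r$, its combination with the first two ideas, and the
staggered sampling behind Theorem~\ref{thm:improved}. The latter also uses the
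familiar estimate of cut values by a maximum spanning tree, as in \cite{BK15}.

\paragraph{Organization.}
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:improved} proves Theorem~\ref{thm:improved} and shows a limit
of the method.

We write $[t]=\{1,\dots,t\}$. The \emph{components} of a set $H\subseteq E$ are
the vertex sets of the connected components of $(V,H)$, and $\kappa(H)$ is their
number. If $H$ is disjoint from $\delta(U)$, then $U$ is a union of components
of $H$.

\section{Multiobjective Min-Cuts and Pareto-Optimal Cuts}\label{sec:main}

We count a larger class of cuts whose definition is symmetric in the criteria.

\begin{definition}
For $b\in\R^t_{>0}$, a cut $F$ is \emph{$b$-critical} if $c_i(F)\le b_i$ for all
$i\in[t]$, and every cut $F'$ has $c_i(F')\ge b_i$ for some $i\in[t]$. A cut is
\emph{critical} if it is $b$-critical for some $b$.
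\end{definition}

The cuts in Theorem~\ref{thm:main} are critical. Indeed, let $F$ be a
multiobjective min-cut for budgets $\beta_1,\dots,\beta_{t-1}$, with $c_t(F)>0$.
Put $b_t=c_t(F)$, and for $i<t$ take $b_i>\beta_i$ so that no cut has $c_i$-cost
strictly between $\beta_i$ and $b_i$. A cut $F'$ either exceeds some budget
$\beta_i$, and then $c_i(F')\ge b_i$, or meets all budgets, and then
$c_t(F')\ge b_t$. For a pareto-optimal cut with a non-zero cost, first renumber
the criteria so that $c_t(F)>0$.

\subsection{Sampling Outside a Fixed Cut}

\begin{lemma}\label{lem:components}
Let $c:E\to\R_{\ge0}$ give every cut cost at least $1$, and let $F$ be a cut with
$c(F)\le t$. Let $H$ contain each $e\in E\setminus F$ independently with
probability $1-n^{-2c(e)}$, and no hyperedge of $F$. Then
$\E[\kappa(H)]\le rt+1$.
\end{lemma}

\begin{proof}
Let each $e\notin F$ arrive at an independent exponential time of rate $c(e)$.
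Let $H_s$ be the set of hyperedges that have arrived by time $s$, and let
$f(s)=\E[\kappa(H_s)]$. Then $H$ is distributed as $H_{2\ln n}$.

Let $d_s(e)$ be the number of components of $H_s$ that $e$ meets. Adding $e$ to
$H_s$ lowers the number of components by $d_s(e)-1$, which is zero if $e$ has
already arrived. Since the arrival times are memoryless,
\begin{equation}\label{eq:derivative}
f'(s)=-\E\Big[\sum_{e\notin F}c(e)\big(d_s(e)-1\big)\Big].
\end{equation}
Now sum over the components $S$ of $H_s$. Using $d_s(e)\le r$ for $e\in F$, and
$d\le2(d-1)$ for $d\ge2$, we get
\begin{equation}\label{eq:degrees}
\sum_S c(\delta(S))=\sum_{e:\,d_s(e)\ge2}c(e)\,d_s(e)
\le rt+2\sum_{e\notin F}c(e)\big(d_s(e)-1\big).
\end{equation}
As $H_s$ avoids the cut $F$, no component equals $V$. Hence every $\delta(S)$ is
a cut, and the left side is at least $\kappa(H_s)$. Taking expectations gives
$f'\le-(f-rt)/2$. Thus $\exp(s/2)\,(f(s)-rt)$ is non-increasing, and
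$f(2\ln n)-rt\le(n-rt)/n\le1$.
\end{proof}

\subsection{Counting Multiobjective Min-Cuts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all $i\in[t]$ and $e\in E$, draw independent exponential variables $x_i(e)$
of mean $1$. For $\lambda\in\R^t_{>0}$, define
\[
H_i(\lambda_i)=\{e\in E: x_i(e)<\lambda_ic_i(e)\}
\qquad\text{and}\qquad
H(\lambda)=\bigcup_{i\in[t]}H_i(\lambda_i).
\]
Call a cut \emph{$k$-exposed} if it is disjoint from some $H(\lambda)$ that has
at most $k$ components. We use two claims.

\begin{claim}\label{claim:likely}
Every critical cut $F$ satisfies
$\sum_{k=1}^{rt+1}\Pr[F\text{ is $k$-exposed}]\ge n^{-2t}$.
\end{claim}

\begin{proof}
Let $F$ be $b$-critical and put $c=\sum_i c_i/b_i$. Then $c(F)\le t$, and every
cut has $c$-cost at least $1$. For $\lambda_i=2\ln n/b_i$, the set
$H=H(\lambda)$ contains each hyperedge $e$ independently with probability
$1-n^{-2c(e)}$. So it avoids $F$ with probability $n^{-2c(F)}\ge n^{-2t}$.
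Condition on this event. Then $F$ is $k$-exposed for at least $rt+2-\kappa(H)$
values of $k\in[rt+1]$, and by Lemma~\ref{lem:components} this quantity has
expectation at least $1$.
\end{proof}

\begin{claim}\label{claim:few}
In every outcome, at most $2^{k-1}n^{t-1}$ cuts are $k$-exposed.
\end{claim}

\begin{proof}
Let $P_i$ be the partition of $V$ into the components of $H_i(\lambda_i)$. It
only coarsens as $\lambda_i$ grows, so it takes at most $n$ values. The
components of $H(\lambda)$ form the finest common coarsening of $P_1,\dots,P_t$.
Fix $P_1,\dots,P_{t-1}$, in one of at most $n^{t-1}$ ways. As $\lambda_t$ grows,
the partitions into components of $H(\lambda)$ form a chain. Let $P$ be the
finest one with at most $k$ parts, if there is one. If a cut $\delta(U)$ is
$k$-exposed through this chain, then $U$ is a union of parts of $P$. This leaves
at most $2^{k-1}$ choices for $\{U,V\setminus U\}$.
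\end{proof}

Let $N$ be the number of critical cuts. Summing Claim~\ref{claim:likely} over
them and applying Claim~\ref{claim:few},
\[
Nn^{-2t}\le\sum_{k=1}^{rt+1}2^{k-1}n^{t-1}<2^{rt+1}n^{t-1}.\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} For a real $\alpha\ge1$, the same proof applies to the
cuts that are $\alpha$-approximate min-cuts for some positive combination of
$c_1,\dots,c_t$ with positive min-cut value. There are fewer than
$2^{\lceil r\alpha\rceil+1}n^{2\alpha+t-1}$ of them. The case $t=1$ is the bound
of Kogan and Krauthgamer.

\section{Improving the Exponent}\label{sec:improved}

In this section we remove most of the factor $n^{t-1}$. We group the critical
cuts by the approximate value of $b$ and use one sample per group. A criterion
that has few spanning tree edges at the scale of $b_i$ needs to be sampled only
briefly, and this saving pays for the number of groups.

\subsection{Upper Bound}

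\begin{proof}[Proof of Theorem~\ref{thm:improved}]
We again count critical cuts. A criterion in which all cuts cost zero can be
discarded, since critical cuts remain critical. So assume there is none.

For $i\in[t]$, give each pair of vertices a weight equal to the total $c_i$-cost
of the hyperedges containing both. Let $T_i$ be a maximum-weight spanning tree of
this complete graph. For $\emptyset\ne S\subsetneq V$, let $h_i(S)$ be the
largest weight of an edge of $T_i$ leaving $S$. By the maximality of $T_i$, no
pair leaving $S$ is heavier. A hyperedge lies in $\delta(S)$ exactly when it
contains a pair leaving $S$, so
\begin{equation}\label{eq:tree}
h_i(S)\le c_i(\delta(S))\le n^2h_i(S).
\end{equation}
Put $q=1+1/\log_2(2n)$. For an integer power $B$ of $q$, let $m_i(B)$ be the
number of edges of $T_i$ with weight in $[B/n^2,qB]$. Each tree edge is counted
for at most $2+2\log_qn=O(\log^2n)$ values of $B$. Hence
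\begin{equation}\label{eq:scales}
\sum_B m_i(B)^2\le n\sum_B m_i(B)=O(n^2\log^2n).
\end{equation}

For each critical cut $F$, fix a vector $b$ for which it is $b$-critical. We may
assume that each $b_i$ is the $c_i$-cost of some cut: raise $b_i$ to the least
such cost that is at least $b_i$, or lower it to the largest such cost if there
is none. Neither change affects the two defining conditions. The \emph{type} of
$F$ is the vector $(B_1,\dots,B_t)$ of powers of $q$ with $B_i\le b_i<qB_i$. By
\eqref{eq:tree}, applied to a cut of $c_i$-cost $b_i$, we have $m_i(B_i)\ge1$.
The theorem follows by summing the next claim over all types and using
\eqref{eq:scales}.
\end{proof}

\begin{claim}
At most $2^{rt}\prod_{i\in[t]}32\,m_i(B_i)^2$ critical cuts have type
$(B_1,\dots,B_t)$.
\end{claim}

\begin{proof}
Write $m_i=m_i(B_i)$. Let $J$ consist of the edges of $T_i$ of weight more than
$qB_i$, over all $i$. We run a process over the times $s\le0$. Criterion $i$ is
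\emph{active} when $s\ge-2\ln(2m_i)$. Hyperedges arrive independently, and $e$
arrives at rate $\sum_{i\text{ active}}c_i(e)/B_i$. Let $H_s$ consist of the
pairs in $J$ and the hyperedges that have arrived by time $s$. This process
depends only on the type.

Let $F=\delta(U)$ have this type, with vector $b$. By \eqref{eq:tree}, no pair in
$J$ leaves $U$. Since $(2m_i)^{q-1}\le2$, the probability that no hyperedge of
$F$ arrives is
\[
\prod_i(2m_i)^{-2c_i(F)/B_i}\ge\prod_i(2m_i)^{-2q}\ge\prod_i(4m_i)^{-2}.
\]
Condition on this event, so that $U$ is always a union of components. Let
$f(s)=\E[\kappa(H_s)]$.

Every component $S$ of $H_s$ has $c_i(\delta(S))\ge b_i$ for some $i$. For this
$i$, we have $h_i(S)\ge B_i/n^2$ by \eqref{eq:tree}, and $h_i(S)\le qB_i$ because
no pair in $J$ leaves $S$. So $S$ contains an end of one of the $m_i$ tree edges
counted by $m_i(B_i)$. Thus at most $2m_i$ components have
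$c_i(\delta(S))\ge b_i$. At time $s$, put
\[
c=\sum_{i\text{ active}}c_i/b_i
\qquad\text{and}\qquad
g(s)=\sum_{i\text{ inactive}}2m_i.
\]
Then $c(F)\le t$, and all but at most $g(s)$ components have
$c(\delta(S))\ge1$. Each $e\notin F$ arrives at rate at least $c(e)$, so
\eqref{eq:derivative} holds with $\le$ in place of equality. Together with
\eqref{eq:degrees}, this gives $f'\le-(f-rt-g)/2$ except at the activation
times. Multiplying by $\exp(s/2)$ and integrating over $(-\infty,0]$, on which
$f$ is bounded and continuous, we obtain
\[
f(0)-rt\le\frac12\int_{-\infty}^0g(s)\exp(s/2)\,ds
=\sum_i m_i\int_{-\infty}^{-2\ln(2m_i)}\exp(s/2)\,ds=t.
\]

Let $A_k(F)$ be the event that no hyperedge of $F$ arrives and
$\kappa(H_0)\le k$. As in Claim~\ref{claim:likely}, the bound $f(0)\le rt+t$
gives $\sum_{k=1}^{rt+t}\Pr[A_k(F)]\ge\prod_i(4m_i)^{-2}$. In every outcome,
$A_k(F)$ holds for at most $2^{k-1}$ cuts $F$ of this type, since $U$ must be a
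union of components of $H_0$. Summing over $F$ shows that there are at most
$2^{rt+t}\prod_i(4m_i)^2$ such cuts.
\end{proof}

\subsection{Lower Bound}

For critical cuts, the exponent $2t$ cannot be lowered. The example adapts the
parallel paths construction of \cite{BCX}.

\begin{proposition}\label{prop:lower}
For all $t\ge1$ and $\ell\ge2$, there is a graph on $2t(\ell-1)+2$ vertices, with
$t$ cost functions, that has at least $\ell^{2t}$ critical cuts.
\end{proposition}

\begin{proof}
Join two vertices $u$ and $v$ by $2t$ internally disjoint paths of $\ell$ edges
each. Let $c_i$ be $1$ on the edges of paths $2i-1$ and $2i$, and $0$ elsewhere.
A cut separating $u$ from $v$ meets every path, and any other cut contains at
least two edges of some path. So every cut costs at least $2$ in some criterion.
The $\ell^{2t}$ cuts with exactly one edge on each path cost $2$ in every
criterion, and are therefore $(2,\dots,2)$-critical.
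\end{proof}

\section{Conclusion and Open Problems}

A single differential inequality and a count of nested partitions suffice to
bound the number of multiobjective min-cuts. Two questions remain.
(1) Can the logarithmic factors in Theorem~\ref{thm:improved} be removed?
(2) For constant $r$ and $t$, the maximum number of pareto-optimal cuts now lies
between $\Omega(n^t)$ and $\tilde O(n^{2t})$. What is the right exponent for
$t\ge2$? By Proposition~\ref{prop:lower}, an exponent below $2t$ would have to
use more about these cuts than the fact that they are critical.

\end{document}
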